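\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\CC{{\mathbb{C}}}
\def\PP{{\mathbb{P}}}
\def\QQ{{\mathbb{Q}}}
\def\ZZ{{\mathbb{Z}}}
\def\cO{{\mathcal{O}}}
\def\cA{{\mathcal{A}}}
\def\cB{{\mathcal{B}}}
\def\Mbar{{\overline{M}}}
\def\vir{{\mathrm{vir}}}
\def\van{{\mathrm{van}}}
\def\ev{{\mathrm{ev}}}
\def\id{{\mathrm{id}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Localization and irrationality of GM fourfolds]{Localization and irrationality of Gushel-Mukai fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Benedetti, Manivel and Perrin: the very general Gushel-Mukai fourfold is irrational, and the vanishing cohomology of a rational one is, over $\QQ$, the second cohomology of a projective K3 surface. Besides classical facts on Hodge structures and surfaces, we use only weak factorization and the virtual localization formula.
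\end{abstract}

\maketitle

\section{Introduction}

The irrationality of the very general cubic fourfold, which Katzarkov, Kontsevich, Pantev and Yu obtained from their theory of atoms \cite{kkpy}, was soon followed by that of its closest relative. Like cubics, Gushel-Mukai fourfolds carry a $22$-dimensional Hodge structure of K3 type, their vanishing cohomology. Benedetti, Manivel and Perrin computed their small quantum cohomology, and derived from it two obstructions to rationality \cite[Theorems 4 and 13]{bmp}, by the methods of \cite{kkpy} and \cite{jg}.

\smallskip
In this note we reach both results without quantum products, atoms or monodromy, and without Iritani's decomposition theorem for blowups \cite{iritani}, on which the theory of atoms is built. In particular the multiplication table of \cite{bmp} is neither used nor reproved. Instead we give a direct proof of the following statement, where $T$ denotes the transcendental part of the middle cohomology.

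\begin{theorem}\label{surfaces}
Let $X$ be a rational smooth projective complex fourfold. There exist smooth connected projective surfaces $S_1,\dots,S_m$, with $m\geq 0$ and $p_g(S_i)>0$, and an isomorphism of rational Hodge structures
$$T(X)\simeq T(S_1)(-1)\oplus\cdots\oplus T(S_m)(-1).$$
\end{theorem}

Weak factorization alone only shows that $T(X)$ is a direct summand of such a sum. When $h^{3,1}(X)=1$, Theorem \ref{surfaces} leaves room for a single surface, of geometric genus one, and Noether's formula gives $\dim T(X)\leq 21$. Hence (Theorem \ref{irrational}):

\begin{quote}
\emph{No rational Gushel-Mukai fourfold is Hodge general.}
\end{quote}

A few lines on quadratic forms then yield the second result (Theorem \ref{K3}):

\begin{quote}
\emph{Over $\QQ$ and up to a Tate twist, the vanishing cohomology of a rational Gushel-Mukai fourfold is the second cohomology of a projective K3 surface.}
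\end{quote}

The arguments of \cite{bmp} have already been simplified once. In \cite{bfgmp} the quantum computations are replaced by a monodromy argument and by Noether's formula, whose use we borrow. That proof still relies on atoms, and does not give the second result. The work closest to ours is \cite{openai}, which attaches to a fourfold an algebra of Gromov-Witten operators on its transcendental cohomology, proves a blowup formula for it \cite[Theorem 3.3]{openai}, and uses its projectors to follow surfaces along a weak factorization. Theorem \ref{blowup} below is a variant of this formula, and Theorem \ref{surfaces} and its deduction from the formula should be credited to that paper. The formula is proved there by degeneration, through a recursion on five indices (see the account in \cite{jg2}). Gu\'er\'e \cite{jg2} deduces it instead from Iritani's theorem. He mentions localization as a third possibility, which he expects to be as involved as degeneration.

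\smallskip
Our contribution is a proof of the blowup formula by one induction on the degree. We localize on a master space, a technique used for other comparisons of Gromov-Witten invariants in \cite{mm, fl, iritani, ly}. Two choices keep the argument short. First, we twist the master space by a line bundle, so that the cycle we are looking for occurs with a negative power of the equivariant parameter, in an expression known to be a polynomial. Second, we never evaluate the contributions of the center of the blowup, or of the orbits of the torus: it is enough to know where they are supported.

\section{Hodge structures of fourfolds}

We work over $\CC$. Cohomology and Chow groups have rational coefficients unless otherwise stated.

\subsection{Gushel-Mukai fourfolds}\label{GM}
A Gushel-Mukai fourfold $X$ is a smooth four-dimensional intersection, in $\PP^{10}$, of the cone over $G(2,5)$ with two hyperplanes and a quadric. It is \emph{special} if both hyperplanes contain the vertex, and \emph{ordinary} otherwise. Its vanishing cohomology $H^4(X)^\van$, called primitive in \cite{bmp}, is the orthogonal of the classes pulled back from $G(2,5)$. We say that $X$ is \emph{Hodge general} if $H^4(X)^\van$ contains no nonzero Hodge class. We need only two facts.
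\begin{itemize}
\item One has $h^{3,1}(X)=1$ and $\dim H^4(X)^\van=22$ (see \cite[Lemma 4.1]{im} and \cite[Proposition 3.1]{debkuz}).
\item The very general ordinary and the very general special Gushel-Mukai fourfolds are Hodge general \cite[Corollary 4.6]{dim}.
\end{itemize}

\subsection{Transcendental cohomology}\label{transc}
Let $Y$ be a rational smooth projective fourfold, so that $h^{p,0}(Y)=0$ for $p>0$. We let $T(Y)\subset H^4(Y)$ be the smallest Hodge substructure whose complexification contains $H^{3,1}(Y)$. A morphism of Hodge structures with source $T(Y)$ is therefore determined by its effect on $H^{3,1}(Y)$. By semisimplicity, any Hodge substructure of $H^4(Y)$ containing $T(Y)$ is the direct sum of $T(Y)$ and a space of Hodge classes. For a smooth projective surface $S$, we define $T(S)\subset H^2(S)$ in the same way from $H^{2,0}(S)$. It is a birational invariant of $S$.

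If $Y'$ is another such fourfold, any cycle in $\CH_*(Y\times Y')$ induces a morphism of Hodge structures $T(Y)\to T(Y')$, compatibly with the composition of correspondences. Indeed $H^{3+k,1+k}(Y')=0$ for $k\neq 0$, so the components of dimension other than four kill $T(Y)$.

Let $\sigma:\tilde Y\to Y$ be the blowup of a smooth connected subvariety $Z$ of codimension at least two. Denote the exceptional divisor by $j:E\hookrightarrow \tilde Y$, and its projection by $p:E\to Z$. The usual description of $H^4(\tilde Y)$ gives
\begin{equation}\label{classical}
T(\tilde Y)=T(Y)\oplus T_Z,
\end{equation}
where $T_Z=j_*p^*T(Z)\simeq T(Z)(-1)$ if $Z$ is a surface, and $T_Z=0$ otherwise. The inclusion of $T(Y)$ and the projection onto it are $\sigma^*$ and $\sigma_*$. We write $\varepsilon$ for the projector onto $T_Z$.

\section{Gromov-Witten cycles and blowups}

For $F$ a smooth projective variety and $n\geq 2$, let $\Mbar_n(F,d)$ be the stack of $n$-pointed stable maps to $F$, of genus zero and numerical class $d$. Let $\pi$ be its universal curve, $f$ the universal map, and $\psi_i$ the first Chern class of the $i$-th cotangent line. We call \emph{tautological} any polynomial $\gamma$ with rational coefficients in the classes
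$$\psi_i,\qquad \ev_i^*\alpha\quad (\alpha\in \CH^*(F)),\qquad \ch_k(R\pi_*f^*\mathcal L)\quad (\mathcal L\in \mathrm{Pic}(F)).$$
It defines a \emph{Gromov-Witten cycle} of class $d$,
\begin{equation}\label{GW}
\Phi=(\ev_1,\ev_2)_*\big(\gamma\cap[\Mbar_n(F,d)]^\vir\big)\in \CH_*(F\times F).
\end{equation}
When $F$ is a rational fourfold, we let $\cA(F)\subset \End(T(F))$ be the $\QQ$-algebra generated by the identity and the actions of all these cycles. We keep the notation of Section \ref{transc}, and prove the following version of \cite[Theorem 3.3]{openai}.

\begin{theorem}\label{blowup}
With respect to the decomposition \eqref{classical},
$$\cA(\tilde Y)=\cA(Y)\oplus\QQ\varepsilon .$$
\end{theorem}

\subsection*{Vertical cycles}
Let $D=Y\sqcup\tilde Y$, and let $\rho:D\to Y$ be the identity on $Y$ and $\sigma$ on $\tilde Y$. Let $F_1,F_2$ be components of $D$. We say that a closed irreducible subvariety $V\subset F_1\times F_2$ is \emph{vertical} if for every $(x_1,x_2)\in V$,
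$$\rho(x_1)=\rho(x_2)\quad\text{or}\quad \rho(x_1)\text{ lies on a rational curve contained in }Z.$$
A \emph{vertical cycle} is a linear combination of such subvarieties.

\begin{lemma}\label{vertical}
The map $T(F_1)\to T(F_2)$ induced by a vertical subvariety $V$ is one of $\;0$, $\id$, $\sigma^*$, $\sigma_*$, $-\varepsilon$.
\end{lemma}

\begin{proof}
We may assume that $\dim V=4$. Let $B\subset Y$ be the image of $V$ by $(x_1,x_2)\mapsto\rho(x_1)$. If $B\not\subset Z$, then $V$ is the closure of the diagonal of $Y\setminus Z$, and it acts by $\id$, $\sigma^*$ or $\sigma_*$.

Suppose that $B\subset Z$. The action of $V$ factors through the pull-back from $F_1$ to a desingularization $V'$ of $V$. This pull-back kills $T(Y)$, because $H^{3,1}(Z)=0$. If $Z$ is a surface and $\omega\in H^{2,0}(Z)$, the class $j_*p^*\omega$ restricts on $E$ to $c_1(\cO_E(E))\cup p^*\omega$, and the two-form $\omega$ pulls back to zero on $V'$ unless $B=Z$. So $V$ acts by zero, except perhaps when $F_1=\tilde Y$ and $B=Z$ is a surface with $p_g>0$.

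Such a surface is not uniruled, so its very general point lies on no rational curve. Hence $\rho(x_1)=\rho(x_2)$ on a dense subset of $V$, and thus on all of $V$. As $\dim V=4$, this forces $F_2=\tilde Y$ and $V=E\times_ZE$. This subvariety acts by $j_*p^*p_*j^*$, which equals $-\varepsilon$ since $\cO_E(E)$ has degree $-1$ on the fibers of $p$.
\end{proof}

The main step is the following comparison.

\begin{prop}\label{compare}
Let $F$ be one of $Y$ and $\tilde Y$, and let $F'$ be the other. Every Gromov-Witten cycle of $F$ is a linear combination of composites of vertical cycles and of Gromov-Witten cycles of $F'$.
\end{prop}

We prove it by placing $F$ and $F'$ in the fixed locus of a torus action.

\subsection*{The master space}
Choose an ample line bundle $\cO_Y(1)$ such that $\sigma^*\cO_Y(1)\otimes\cO(-E)$ is ample, and set
$$L=\cO_Y(2)\ \text{ if }F=\tilde Y,\qquad L=\cO_Y(-2)\ \text{ if }F=Y.$$
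Complete the total space of $L$ to a $\PP^1$-bundle $P$ over $Y$, and let $W$ be the blowup of $P$ along the copy of $Z$ in the zero section. The action of $\CC^*$ by homotheties of $L$ lifts to $W$. Its fixed locus has three components:
\begin{itemize}
\item the strict transform $\tilde Y$ of the zero section, whose normal bundle $\sigma^*L\otimes\cO(-E)$ has weight $1$;
\item the section at infinity $Y$, whose normal bundle $L^{-1}$ has weight $-1$;
\item a copy $Z'$ of $Z$ in the exceptional divisor.
\end{itemize}
So $D$ is a divisor in $W$, and $\rho$ extends to the invariant projection $\rho:W\to Y$. Let $N$ be the normal bundle of $D$. By our choice of $L$,
\begin{equation}\label{positive}
N\cdot d\geq 2\quad\text{for every effective curve class $d$ on $F$ with }\rho_*d\neq 0.
\end{equation}

Each component of $D$ has an invariant open neighborhood in $W$ which is a line bundle over it. For $Y$ this is clear; for $\tilde Y$, remove from $W$ the section at infinity and the strict transform of $P|_Z$. Pulling back cycles to this neighborhood and taking closures, we see that every Chow class on that component is the restriction of an equivariant class on $W$. Likewise every line bundle, endowed with the trivial action, is the restriction of an equivariant one. In particular the numerical class of a curve in that component is determined by its class in $W$.

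\subsection*{Fixed stable maps}
Let $M=\Mbar_n(W,d)$, and let $\lambda$ be the equivariant parameter. The virtual localization formula \cite{gp} states that in the equivariant Chow group of $M$, with $\lambda$ inverted, $[M]^\vir$ is the sum of the push-forwards of the classes
$$\nu(M')=[M']^\vir/e(N^\vir_{M'}).$$
Here $M'$ runs over the connected components of the fixed locus, $e$ is the equivariant Euler class, and $[M']^\vir$ and $N^\vir_{M'}$ are given by the parts of zero and nonzero weight of the obstruction theory. (As usual the torus is replaced by a finite cover when needed, so weights may be fractional.) We use the notation $\nu$ also for unions of components.

Let $f:C\to W$ be a fixed stable map. Each irreducible component of $C$ either maps into the fixed locus, or covers the closure of an orbit by $t\mapsto t^k$, with special points only at $0$ and $\infty$. We \emph{cut} $C$ at every node which maps to $D$ and has at least one branch that does not map into $D$. Each resulting piece, with its cut points as extra markings, is a fixed stable map of one of two kinds.
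\begin{itemize}
\item A \emph{horizontal} piece maps into $D$.
\item A \emph{vertical} piece has no component mapping into $D$. Its components map to orbit closures, which $\rho$ contracts, or into $Z'$. So its image in $Y$ is a point or a connected union of rational curves in $Z$.
\end{itemize}
The pieces are the vertices $v$ of a tree $\Gamma$, whose edges are the cut nodes $z=\{z',z''\}$. We record in $\Gamma$ the kind, the class and the markings of each piece, and the fixed component of $W$ to which each marking or cut node is sent.

At a cut node, the tangent line to a branch has weight $0$ if the branch maps into $D$. Otherwise it has weight $1/k$ over $\tilde Y$, and $-1/k$ over $Y$. So the smoothing parameter $T_{z'}\otimes T_{z''}$ has nonzero weight, and a cut node cannot be smoothed within the fixed locus. It follows that $\Gamma$ is locally constant on the fixed locus of $M$. The locus with a given tree is $[M_\Gamma/\Aut\Gamma]$, where $M_\Gamma$ is the fiber product, over one copy of $D$ for each edge, of the stacks $M_v$ parametrizing the pieces. Each $M_v$ is open and closed in the fixed locus of a stack of stable maps to $W$, and is therefore proper. We have
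\begin{equation}\label{splitting}
\nu(M_\Gamma)=\prod_z\frac{\ev_z^*\,e(N)}{-\psi_{z'}-\psi_{z''}}\cap\Delta^!\Big(\prod_v\nu(M_v)\Big),
\end{equation}
where the $\psi$-classes are equivariant, and $\Delta^!$ is the Gysin map for the diagonals of the copies of $D$.

This is the standard normalization argument of \cite[Section 4]{gp}. Along $M_\Gamma$, the deformation-obstruction complex of $M$ is built from those of the pieces, with two corrections at each cut node: one adds the smoothing parameter $T_{z'}\otimes T_{z''}$, and subtracts the gluing condition $T_{f(z)}W=T_{f(z)}D\oplus N_{f(z)}$. Among these corrections only $T_{f(z)}D$ has weight zero, and it produces $\Delta^!$ as in the splitting axiom \cite{behrend}. The other two give the fraction in \eqref{splitting}.

For a horizontal piece, $M_v$ is a stack of stable maps to $Y$ or to $\tilde Y$. The splitting $TW|_D=TD\oplus N$ shows that it carries its usual virtual class, and that
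\begin{equation}\label{horizontal}
\nu(M_v)=\frac{[M_v]^\vir}{e(R\pi_*f^*N)}=\sum_{k\geq 0}(\pm\lambda)^{-1-N\cdot d_v-k}\,c_k(-R\pi_*f^*N)\cap[M_v]^\vir .
\end{equation}
Here $d_v$ is the class of the piece, $\pm1$ is the weight of $N$, and the Chern classes are non-equivariant. We need no formula for the vertical pieces.

\subsection*{Proof of Proposition \ref{compare}}
Let $\Phi$ be as in \eqref{GW}. We argue by induction on the degree of $d$ with respect to a fixed ample line bundle on $W$, for all $n$ and $\gamma$ at once. If $\rho_*d=0$, then $\rho$ contracts every curve of class $d$, so $\Phi$ is vertical. By \eqref{positive} we may thus assume that $N\cdot d\geq 2$.

Extend equivariantly to $W$ the Chow classes and line bundles that occur in $\gamma$. The same polynomial then defines an equivariant class $\hat\gamma$ on $M=\Mbar_n(W,d)$. The torus acts trivially on $F\times F$, so the restriction
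$$\Theta=\Big((\ev_1,\ev_2)_*\big(\hat\gamma\cap[M]^\vir\big)\Big)\Big|_{F\times F}\ \in\ \CH_*(F\times F)[\lambda]$$
is a \emph{polynomial} in $\lambda$. By localization and the self-intersection formula, $\Theta$ is also the sum of the Laurent polynomials
$$\Theta_\Gamma=\frac{1}{|\Aut\Gamma|}\,(\ev_1,\ev_2)_*\Big(\ev_1^*e(N)\,\ev_2^*e(N)\,\hat\gamma\cap\nu(M_\Gamma)\Big),$$
over the trees $\Gamma$ whose first two markings are sent to $F$.

One of these trees, $\Gamma_0$, consists of a single horizontal piece. Then $M_{\Gamma_0}=\Mbar_n(F,d)$ and $\hat\gamma$ restricts to $\gamma$. Since $e(N)=\pm\lambda+c_1(N)$, formula \eqref{horizontal} gives
$$\Theta_{\Gamma_0}=(\pm\lambda)^{1-N\cdot d}\,\Phi+\text{lower powers of }\lambda .$$
The exponent $1-N\cdot d$ is negative, so this power of $\lambda$ does not occur in $\Theta$. Hence, up to sign, $\Phi$ is the coefficient of $\lambda^{1-N\cdot d}$ in $\sum_{\Gamma\neq\Gamma_0}\Theta_\Gamma$. It remains to check that for $\Gamma\neq\Gamma_0$, every coefficient of $\Theta_\Gamma$ has the required form.

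On $M_\Gamma$, the classes $\psi_i$ and $\ev_i^*\alpha$ come from the piece that carries the $i$-th marking. For an equivariant line bundle $\mathcal L$ on $W$, normalization at the cut nodes gives
$$\ch(R\pi_*f^*\mathcal L)=\sum_v \ch(R\pi_{v*}f_v^*\mathcal L)-\sum_z\ev_z^*\ch(\mathcal L).$$
Now expand $\hat\gamma$, the two factors $e(N)$, and \eqref{splitting} in powers of $\lambda$. Each coefficient of $\Theta_\Gamma$ becomes a linear combination of cycles
\begin{equation}\label{term}
(\ev_1,\ev_2)_*\,\Delta^!\Big(\prod_v \xi_v\Big),\qquad \xi_v\in \CH_*(M_v).
\end{equation}
By \eqref{horizontal}, for each horizontal $v$ the cycle $\xi_v$ is a tautological class capped with $[M_v]^\vir$.

Gysin maps commute with proper push-forwards, so \eqref{term} can be evaluated one piece at a time. Consider the path in $\Gamma$ from the first marking to the second. A subtree attached to a vertex $v$ of this path, at a cut node $z$, pushes forward to a class $\alpha\in\CH^*(D)$. By the projection formula we may delete this subtree and replace $\xi_v$ by $\ev_z^*\alpha\cap \xi_v$, which has the same form. Once only the path is left, \eqref{term} is the composite of the correspondences
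$$(\ev_x,\ev_y)_*\,\xi_v\in\CH_*(D\times D),$$
where $x$ and $y$ are the two distinct markings through which the path enters and leaves $v$. There are three cases.
\begin{itemize}
\item If $v$ is vertical, this is a vertical cycle, by our description of the image in $Y$ of a vertical piece.
\item If $v$ maps into $F'$, it is a Gromov-Witten cycle of $F'$.
\item If $v$ maps into $F$, it is a Gromov-Witten cycle of $F$ of smaller degree than $\Phi$, so the induction hypothesis applies. Indeed a curve of type $\Gamma\neq\Gamma_0$ is connected, meets $F$ and is not contained in $F$, so it has a non-constant component which does not map into $F$.
\end{itemize}
This completes the induction. \qed

\subsection*{Proof of Theorem \ref{blowup}}
Let us first check that $\varepsilon\in\cA(\tilde Y)$. We may assume that $Z$ is a surface. If $\ell$ is the class of a fiber of $p$, the effective curves of class $\ell$ are contracted by $\sigma$ and have degree $-1$ on $E$, so they are exactly these fibers. They are unobstructed, their normal bundle being $\cO^{2}\oplus\cO(-1)$. So $\Mbar_2(\tilde Y,\ell)=E\times_ZE$, and its virtual class is its fundamental class. We saw in Lemma \ref{vertical} that it acts by $-\varepsilon$.

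By Proposition \ref{compare} for $F=\tilde Y$ and Lemma \ref{vertical}, every element of $\cA(\tilde Y)$ is a linear combination of composites of $\id$, $\sigma^*$, $\sigma_*$, $\varepsilon$ and elements of $\cA(Y)$. It therefore lies in $\cA(Y)\oplus\QQ\varepsilon$. Hence
$$\cA(\tilde Y)=\cB\oplus\QQ\varepsilon$$
for some unital subalgebra $\cB\subset\cA(Y)$. In the same way, taking $F=Y$, every element of $\cA(Y)$ is a linear combination of composites of $\id$, $\sigma^*$, $\sigma_*$ and elements of $\cB\oplus\QQ\varepsilon$. It therefore lies in $\cB$. \qed

\section{Irrationality in the very general case}

We now follow the surfaces along a factorization, as in \cite{openai}. By the weak factorization theorem \cite[Theorem 0.1.1]{akmw}, two birational smooth projective varieties are joined by a chain of blowups and blowdowns with smooth connected centers, through smooth projective varieties.

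\begin{proof}[Proof of Theorem \ref{surfaces}]
Consider the following property of a rational smooth projective fourfold $Y$.
\begin{quote}
$(*)$ \emph{There is a decomposition of Hodge structures $T(Y)=\bigoplus_i T_i$, where $T_i\simeq T(S_i)(-1)\neq 0$ for some smooth connected projective surfaces $S_i$, such that $\cA(Y)$ is the linear span of the projectors onto the $T_i$.}
\end{quote}
It holds for $\PP^4$, with the empty sum. By weak factorization, it suffices to show that it holds for $Y$ if and only if it holds for a blowup $\tilde Y$. This is immediate from Theorem \ref{blowup} when $T_Z=0$, so we assume that $T_Z\neq 0$.

If $Y$ satisfies $(*)$, then so does $\tilde Y$, with the additional summand $T_Z$. Conversely, suppose that $\tilde Y$ satisfies $(*)$. By Theorem \ref{blowup}, $\varepsilon$ is an idempotent of $\cA(\tilde Y)$ and $\varepsilon\cA(\tilde Y)$ has dimension one. So $\varepsilon$ is the projector onto a single $T_i$. Then $T(Y)=\ker\varepsilon$ is the sum of the other summands, and their projectors span $\cA(Y)=(1-\varepsilon)\cA(\tilde Y)$.
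\end{proof}

\begin{lemma}\label{noether}
Let $X$ be a rational smooth projective fourfold with $h^{3,1}(X)=1$. Then $T(X)\simeq T(S)(-1)$ for a smooth connected projective surface $S$ with $p_g(S)=1$ and $b_2(S)\leq 22$. In particular $\dim T(X)\leq 21$.
\end{lemma}

\begin{proof}
In Theorem \ref{surfaces} we have $\sum p_g(S_i)=h^{3,1}(X)=1$. So there is only one surface $S$, it has $p_g(S)=1$, and we may replace it by its minimal model. Then $K_S$ is nef, so $K_S^2\geq 0$. With $q=h^{1,0}(S)$, Noether's formula reads $12(2-q)=K_S^2+2-4q+b_2(S)$, that is,
$$b_2(S)=22-8q-K_S^2\leq 22 .$$
Finally $T(S)$ is orthogonal to an ample class, so $\dim T(S)\leq 21$.
\end{proof}

\begin{theorem}\label{irrational}
Let $X$ be a Hodge general Gushel-Mukai fourfold, for instance a very general ordinary one or a very general special one. Then $X$ is not rational.
\end{theorem}

\begin{proof}
Suppose that $X$ is rational. The Hodge structure $H^4(X)^\van$ contains $T(X)$, and contains no nonzero Hodge class. So it equals $T(X)$, which then has dimension $22$. This contradicts Lemma \ref{noether}.
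\end{proof}

\section{Rational Gushel-Mukai fourfolds and K3 surfaces}

There is no need to show that the surface of Lemma \ref{noether} is itself a K3 surface, since only its Hodge structure matters. The idea of associating a K3 surface with any surface of geometric genus one is due to Morrison \cite{morrison}. Over $\QQ$ the construction is elementary, and we include it.

\begin{theorem}\label{K3}
For every rational Gushel-Mukai fourfold $X$, ordinary or special, one can find a projective K3 surface $\Sigma$ such that, as rational Hodge structures,
$$H^4(X,\QQ)^\van\simeq H^2(\Sigma,\QQ)(-1).$$
\end{theorem}

\begin{proof}
Let $S$ be given by Lemma \ref{noether}. By Poincar\'e duality and the Hodge index theorem, the lattice
$$\Lambda=\big(H^2(S,\ZZ)/\mathrm{torsion}\big)\oplus\langle-1\rangle^{22-b_2(S)}$$
is unimodular of signature $(3,19)$, like the K3 lattice $\Lambda_{K3}$. After adding $\langle -1\rangle$ to each of them we get odd indefinite unimodular lattices of the same signature, which are isomorphic \cite[Chapter V]{serre}. By Witt's cancellation theorem, there is an isometry $\Lambda\otimes\QQ\simeq\Lambda_{K3}\otimes\QQ$.

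Give $\Lambda\otimes\QQ$ the Hodge structure of $H^2(S)\oplus\QQ(-1)^{22-b_2(S)}$. It is determined by a generator $\omega$ of $H^{2,0}(S)$, which satisfies $\omega^2=0$ and $\omega\cdot\bar\omega>0$. By the surjectivity of the period map, the image of $\omega$ in $\Lambda_{K3}\otimes\CC$ is the period of a marked K3 surface $\Sigma$ \cite[Chapter VIII]{bhpv}. So $H^2(\Sigma)$ is Hodge isometric to $\Lambda\otimes\QQ$. An ample class of $S$ provides a rational $(1,1)$-class of positive square on $\Sigma$, which is therefore projective \cite[Chapter IV]{bhpv}.

Both $H^4(X)^\van$ and $H^2(\Sigma)(-1)$ have dimension $22$, and both are direct sums of $T(X)\simeq T(S)(-1)$ and copies of $\QQ(-2)$. They are thus isomorphic.
\end{proof}

\medskip\noindent{\it Remark.} The geometry of Gushel-Mukai fourfolds enters only through the two facts of Section \ref{GM}. The primitive cohomology of cubic fourfolds has the same properties, so the same proof recovers the irrationality of the very general cubic \cite{kkpy} and the main theorem of \cite{jg}. For statements with integral coefficients, see \cite{openai, jg2}.

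\end{document}
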